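\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation and Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Soc}{Soc}
\newcommand{\Gm}{{\mathfrak m}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\oI}{\overline{I}}

\begin{document}

\title[Sperner and weak Lefschetz properties]
{The Sperner property and the weak Lefschetz property for ideals with the Rees property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harima and Watanabe characterized the weak Lefschetz property of Artinian
algebras defined by $\mathfrak m$-full ideals by means of graded Betti numbers.
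We extend their theorem to the larger class of ideals with the Rees property.
On this class their condition characterizes the Sperner property,
which for $\mathfrak m$-full ideals is equivalent to the weak Lefschetz property,
and no condition on Betti numbers can characterize the weak Lefschetz property itself.
The result follows from a theorem on arbitrary $\mathfrak m$-primary ideals,
which also shows that the hypothesis is necessary in all degrees but one.
We further prove that an ideal is componentwise linear if and only if
it and all its general linear sections have the Rees property.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{HW1} Harima and Watanabe studied the relation between three conditions on
an $\Gm$-primary homogeneous ideal $I$ of $R=K[x_1,\ldots,x_n]$.
With $d=\min\{j\mid\beta_{n-1,n-1+j}(I)>0\}$, they read as follows.
\begin{enumerate}
\item[(i)] $R/I$ has the weak Lefschetz property (WLP).
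\item[(ii)] $\beta_{n-1,n-1+j}(I)=\beta_{0,j}(I)$ whenever $j>d$.
\item[(iii)] $\beta_{i,i+j}(I)=\binom{n-1}{i}\beta_{0,j}(I)$ whenever $j>d$ and $i\ge0$.
\end{enumerate}
Wiebe \cite{Wiebe} had proved their equivalence for componentwise linear ideals.
Theorems~10 and~11 of \cite{HW1} say that (i) and (iii) are equivalent if $I$ is $\Gm$-full,
and that all three are equivalent if the general hyperplane section $\oI$ is $\Gm$-full too.
We know of no later extension of these two theorems.
The conjecture of \cite{HW1} that completely $\Gm$-full ideals
are componentwise linear was settled in \cite{HW2}.

An $\Gm$-primary $\Gm$-full ideal has the \emph{Rees property}:
no larger ideal needs more generators \cite{W1}.
Migliore, Mir\'o-Roig, Murai, Nagel and Watanabe \cite{MMMNW}
showed that the converse fails for every $n\ge3$.
The purpose of this paper is to extend all the above theorems to ideals with the Rees property.
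The proofs in \cite{HW1} rest on a formula from \cite{W2} which requires
a linear form $x$ with $\Gm I:x=I$, so a different method is needed.

Our main result, Theorem~\ref{general}, makes no assumption on the $\Gm$-primary ideal $I$.
It implies that, for each $e\ge1$, any two of the following statements imply the third.
\begin{itemize}
\item $\Gm^e\subset I+xR$ for a general linear form $x$.
\item No ideal between $I$ and $I+\Gm^e$ needs more generators than $I$.
\item $\beta_{i,i+j}(I)=\binom{n-1}{i}\beta_{0,j}(I)$ whenever $j>e$ and $i\ge0$.
\end{itemize}
We deduce in Theorem~\ref{main} that, if $I$ has the Rees property,
then (iii) holds if and only if $R/I$ has the Sperner property,
and that it is enough to compare the last two columns of the Betti table.
The WLP amounts to (iii) together with the injectivity of one multiplication map.
This injectivity is automatic for $\Gm$-full ideals, so \cite[Theorem~10]{HW1} is a special case.
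Corollary~\ref{converse} is a converse: the hypotheses of that theorem and of ours
are necessary in all degrees but one.
In Theorem~\ref{second} we show that (ii) suffices when both $I$ and $\oI$ have the Rees property.
In characteristic zero we obtain in this way the equivalence of (i), (ii) and (iii)
exactly as they stand.

One would like to retain the WLP in all these statements, but this is impossible.
In every characteristic we construct two ideals with the Rees property
and the same graded Betti numbers, only one of which defines an algebra with the WLP
(Example~\ref{counter}).
Finally, Theorem~\ref{cwl} shows that the Rees property can replace $\Gm$-fullness
in the theorem of \cite{HW2}.

Our method is to replace the rank of a general linear form by the noncommutative rank
of the space of all linear forms.
The key step is Proposition~\ref{koszul},
which says that this larger number still bounds the ranks of the Koszul differentials from below.
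Section~2 contains this inequality and its first consequences.
Section~3 treats the Sperner property and the WLP, and Section~4 componentwise linearity.

In what follows $K$ is an infinite field of any characteristic,
$R$ is standard graded with homogeneous maximal ideal $\Gm$, and $V=R_1$.
Ideals are homogeneous, $I$ is a proper ideal,
and $\mu$ denotes the minimal number of generators.
For a general linear form $x$ we put $\oI=(I+xR)/xR$, an ideal of the polynomial ring $R/xR$.

\section{Some properties of ideals with the Rees property}

We begin with the notions to be compared.

\begin{definition}
\begin{enumerate}
\item[(1)] The ideal $I$ is \emph{$\Gm$-full} if $\Gm I:x=I$ for a general linear form $x$.
It has the \emph{Rees property} if $\mu(J)\le\mu(I)$ for every ideal $J\supset I$
such that $J/I$ has finite length.
(For $\Gm$-primary $I$ the last restriction is vacuous.)
\item[(2)] An Artinian algebra $A=R/I$ has the \emph{WLP} if
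$\times x:A_j\to A_{j+1}$ has maximal rank for a general linear form $x$ and every $j$.
It has the \emph{Sperner property} if the maximum of $\mu(\mathfrak a)$
over the ideals $\mathfrak a$ of $A$ equals $\max_j\dim A_j$.
(Allowing inhomogeneous $\mathfrak a$ does not change the maximum,
as one sees by passing to initial forms.)
\end{enumerate}
\end{definition}

\begin{notation}\label{pairs}
\begin{enumerate}
\item[(1)] A \emph{pair} $(E,F)$ consists of two finite dimensional vector spaces
and a bilinear map $V\times E\to F$.
For a subspace $U\subset E$ let $VU$ be the span of the products $vu$ with $v\in V$ and $u\in U$.
Put
\begin{gather*}
\eps(U)=\dim U-\dim VU,\\
\eps(E,F)=\max_U\eps(U),\qquad \rho(E,F)=\dim E-\eps(E,F).
\end{gather*}
We call $U$ \emph{extremal} if $\eps(U)=\eps(E,F)$.
A \emph{morphism} $(f,g):(E,F)\to(E',F')$ consists of linear maps
$f:E\to E'$ and $g:F\to F'$ with $g(vu)=vf(u)$.
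\item[(2)] For $x\in V$ we have $\eps(U)\le\dim U-\dim xU\le\dim\ker(\times x)$.
Together with the choices $U=0$ and $U=E$ this gives
\begin{equation}\label{ranks}
\rank(\times x:E\to F)\le\rho(E,F)\le\min\{\dim E,\dim F\}.
\end{equation}
By \cite{FR}, $\rho(E,F)$ is the noncommutative rank of the space of maps $\times x$.
We shall use only the definition above.
\end{enumerate}
\end{notation}

The next lemma is a standard argument of Harder--Narasimhan type.
For the lattice property compare \cite{Hu} and \cite{IW}.

\begin{lemma}\label{lattice}
\begin{enumerate}
\item[(1)] If $U,U'\subset E$ are extremal, then so are $U\cap U'$ and $U+U'$,
and $V(U\cap U')=VU\cap VU'$.
In particular there are a smallest extremal subspace $E^-$ and a largest one $E^+$.
\item[(2)] A morphism $(f,g):(E,F)\to(E',F')$ satisfies
$f(E^-)\subset (E')^-$ and $f(E^+)\subset (E')^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
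Let $(f,g)$ be a morphism, let $U\subset E$ and $U'\subset E'$ be extremal,
and put $W=U\cap f^{-1}(U')$ and $W'=U'+f(U)$.
Then $U/W\cong W'/U'$, and $g$ induces a surjection $VU/VW\to VW'/VU'$.
Hence
\[
0\ge\eps(W')-\eps(U')\ge\eps(U)-\eps(W)\ge0.
\]
So $W$ and $W'$ are extremal and the surjection is bijective.
The identity morphism gives (1).
The choices $(U,U')=(E^-,(E')^-)$ and $(E^+,(E')^+)$ give (2).
\end{proof}

For a pair $(E,F)$ and $i\ge0$ we have the Koszul map
$\partial_i:\bigwedge^{i+1}V\otimes E\to\bigwedge^iV\otimes F$,
\[
\partial_i(v_0\wedge\cdots\wedge v_i\otimes u)=
\sum_{k=0}^i(-1)^k\,v_0\wedge\cdots\wedge\widehat{v_k}\wedge\cdots\wedge v_i\otimes v_ku .
\]
In the study of tensors these maps are known as Koszul flattenings \cite{LO}.

\begin{proposition}\label{koszul}
We have $\rank\partial_i\ge\binom{n-1}{i}\rho(E,F)$ for every $i\ge0$.
\end{proposition}

\begin{proof}
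Write $V=Kx\oplus V'$ with $x\neq0$.
Let $r$, $E_0$ and $F_0$ be the rank, kernel and cokernel of $\times x:E\to F$,
and put $\rho=\rho(E,F)$.
We use induction on $n$.
If $n=1$, then $\eps(E_0)=\dim E-r$, so $\rho\le r=\rank\partial_0$ as required.

Let $n\ge2$, and regard $(E_0,F)$ and $(E,F_0)$ as pairs over $V'$.
For $U\subset E_0$ we have $V'U=VU$.
For $U\subset E$ the spaces $V'U$ and $VU$ have the same image in $F_0$,
of dimension at least $\dim VU-r$. Therefore
\[
\rho(E_0,F)\ge\rho-r,\qquad\rho(E,F_0)\ge\rho-r.
\]
Consider the following subspaces of the source $S_3$ and the target $T_3$ of $\partial_i$:
\begin{align*}
S_1&=\textstyle(x\wedge\bigwedge^iV')\otimes E_0,&
S_2&=\textstyle(x\wedge\bigwedge^iV')\otimes E,\\
T_1&=\textstyle(x\wedge\bigwedge^{i-1}V')\otimes F,&
T_2&=\textstyle T_1\oplus(\bigwedge^iV'\otimes xE).
\end{align*}
With $\partial_{-1}=0$ we have
$\partial_i(x\wedge\eta\otimes u)=\eta\otimes xu-x\wedge\partial_{i-1}(\eta\otimes u)$,
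so $\partial_i(S_k)\subset T_k$.
The induced map $S_1\to T_1$ is, up to sign, the map $\partial_{i-1}$ of $(E_0,F)$.
The map $S_2/S_1\to T_2/T_1$ is an isomorphism of spaces of dimension $\binom{n-1}{i}r$.
The map $S_3/S_2\to T_3/T_2$ is the map $\partial_i$ of $(E,F_0)$.
The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks.
So by induction
\[
\rank\partial_i\ge\binom{n-2}{i-1}(\rho-r)+\binom{n-1}{i}r+\binom{n-2}{i}(\rho-r)
=\binom{n-1}{i}\rho.\qedhere
\]
\end{proof}

\begin{notation}\label{not}
Let $A=R/I$ and $\beta_{i,j}=\beta_{i,j}(I)$.
\begin{enumerate}
\item[(1)] We put
\begin{gather*}
h_j=\dim A_j,\qquad s_j=\dim\Soc(A)_j,\\
\eps_j=\eps(A_j,A_{j+1}),\qquad\rho_j=\rho(A_j,A_{j+1})=h_j-\eps_j.
\end{gather*}
Clearly $s_j\le\eps_j$.
\item[(2)] Let $\tA_j=(R/\Gm I)_j$, so that $\dim\tA_j=h_j+\beta_{0,j}$.
If $I_{\le j}$ is the ideal generated by the elements of $I$ of degree at most $j$,
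then $R/I_{\le j}$ agrees with $A$ up to degree $j$, and its next component is $\tA_{j+1}$.
We say that $I$ has the \emph{Rees property in degree $j$} if $\eps(A_j,\tA_{j+1})=0$.
By \eqref{ranks} this holds if $(\Gm I:x)_j=I_j$ for some $x\in V$.
It also holds if $\eps_j=0$.
The corresponding pair for $\oI$ is $(A_j/xA_{j-1},\,\tA_{j+1}/xA_j)$.
\item[(3)] Let $r_{i,j}$ be the rank of the map $\partial_i$ of $(A_j,A_{j+1})$.
Computing Betti numbers by Koszul homology, we get for $i\ge0$
\begin{equation}\label{betti}
\beta_{i,i+j}=\binom{n}{i+1}h_{j-1}-r_{i,j-1}-r_{i+1,j-2},\qquad r_{n-1,j}=h_j-s_j.
\end{equation}
In particular $\beta_{n-1,n-1+j}=s_{j-1}$.
\item[(4)] A general linear form $x$ is a nonzerodivisor on $A/H^0_\Gm(A)$,
so $0:_Ax\subset H^0_\Gm(A)$.
If $I$ is $\Gm$-primary, we follow \cite{HW1} in writing $\delta$ for the least $j\ge1$
with $xA_{j-1}=A_j$, and $d$ for the least $j$ with $s_{j-1}>0$.
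\end{enumerate}
\end{notation}

For Gorenstein algebras, the matching condition in part (2) below
was shown to imply the Sperner property in \cite{HWW}.

\begin{lemma}\label{sperner}
\begin{enumerate}
\item[(1)] If $p\ge0$ and $\rho_p=h_{p+1}$, then $\rho_j=h_{j+1}$ for all $j\ge p$.
\item[(2)] An Artinian algebra $A$ has the Sperner property if and only if
$\rho_j=\min\{h_j,h_{j+1}\}$ for all $j$.
In particular the WLP implies the Sperner property.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplication by a linear form is a morphism $(A_j,A_{j+1})\to(A_{j+1},A_{j+2})$.
Hence $\bigoplus_jA_j^+$ is an ideal of $A$ by Lemma~\ref{lattice}.
For $j\ge0$ we have $VA_j=A_{j+1}$, so $\rho_j=h_{j+1}$ means that $A_j^+=A_j$.
This proves (1).

For an ideal $\mathfrak a$ of an Artinian $A$ we have
$\mu(\mathfrak a)=\sum_j\eps(\mathfrak a_j)$.
So $\max\mu(\mathfrak a)=\sum_j\eps_j$, the maximum being attained by $\bigoplus_jA_j^+$.
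For any $p\ge0$,
\[
\sum_j\eps_j\ge\sum_{j\ge p}(h_j-h_{j+1})=h_p,
\]
with equality exactly when $\rho_j=h_j$ for $j<p$ and $\rho_j=h_{j+1}$ for $j\ge p$.
The Sperner property says that equality holds for some $p$.
Thus (2) follows from (1) and \eqref{ranks}.
\end{proof}

The following lemma is our substitute for the equality $I:x=I:\Gm$
satisfied by $\Gm$-full ideals.

\begin{lemma}\label{socle}
Suppose that $I$ has the Rees property in degree $j+1$.
Then $\eps_j=s_j$, and the pair $(A_j,\tA_{j+1})$ has an extremal subspace inside $\Soc(A)_j$.
\end{lemma}

\begin{proof}
Multiplication by any $y\in V$ gives morphisms from both $(A_j,A_{j+1})$ and $(A_j,\tA_{j+1})$
to $(A_{j+1},\tA_{j+2})$.
The smallest extremal subspace of the last pair is $0$.
By Lemma~\ref{lattice}, the smallest extremal subspaces of the first two pairs
are killed by every $y$, so they lie in $\Soc(A)_j$.
In particular $\eps_j\le s_j$.
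\end{proof}

\begin{proposition}\label{rees}
For $e\ge0$ the following are equivalent.
\begin{enumerate}
\item[(i)] $I$ has the Rees property in every degree $j\ge e$.
\item[(ii)] $\mu(J)\le\mu(I)$ whenever $I\subset J\subset I+\Gm^e$ and $J/I$ has finite length.
\item[(iii)] $\mu(J)\le\mu(I)$ whenever $I\subset J\subset(I+\Gm^e)\cap(I:\Gm)$.
\end{enumerate}
In particular, $I$ has the Rees property if and only if it has it in every degree,
and it suffices to test the ideals between $I$ and $I:\Gm$.
\end{proposition}

\begin{proof}
If $J/I$ has finite length, then
\[
\mu(J)-\mu(I)=\dim J/I-\dim\Gm J/\Gm I=\sum_j\eps((J/I)_j),
\]
where the $j$th term is computed in $(A_j,\tA_{j+1})$.
This gives (i) $\Rightarrow$ (ii), and (ii) $\Rightarrow$ (iii) is clear.
Under (iii), the same formula gives $\eps(U)\le0$ for $U\subset\Soc(A)_j$ and $j\ge e$.
The Rees property holds in all large degrees by Notation~\ref{not}~(4).
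So (i) follows from Lemma~\ref{socle} by descending induction.
\end{proof}

Upper bounds for Betti numbers in terms of general linear forms
are given in \cite{HMNW} and \cite{CHH}.
Proposition~\ref{koszul} allows us to use the numbers $\rho_j$ instead,
and it gives a lower bound as well.

\begin{proposition}\label{bounds}
Let $i\ge0$ and $j\ge1$.
\begin{enumerate}
\item[(1)] We have
\[
\beta_{i,i+j}\le\binom{n-1}{i}\eps_{j-1}+\binom{n-1}{i+1}(h_{j-1}-\rho_{j-2}).
\]
If equality holds, then $r_{i+1,j-2}=\binom{n-1}{i+1}\rho_{j-2}$.
\item[(2)] If $I$ has the Rees property in degree $j-1$, then
$\beta_{i,i+j}\ge\binom{n-1}{i}s_{j-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Apply Proposition~\ref{koszul} to the two ranks in the first formula of \eqref{betti}.

(2) The number $\beta_{i,i+j}$ is the dimension of the Koszul homology of $A$ at
$\bigwedge^{i+1}V\otimes A_{j-1}$.
The map $\partial_i$ of $(A_{j-1},\tA_j)$ is a differential of the Koszul complex of $R/I_{\le j-1}$.
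It therefore kills the boundaries and induces a map on this homology.
All elements of $\bigwedge^{i+1}V\otimes\Soc(A)_{j-1}$ are cycles for $A$.
Hence $\beta_{i,i+j}$ is at least the rank of the map $\partial_i$ of $(\Soc(A)_{j-1},\tA_j)$.
This pair has $\rho=s_{j-1}$ by assumption, and Proposition~\ref{koszul} applies.
\end{proof}

\section{The Rees property, the Sperner property and the WLP}

In this section $n\ge2$, the ideal $I$ is $\Gm$-primary, and we keep Notation~\ref{not}.
By \eqref{ranks}, $\delta\le e$ implies $\rho_{e-1}=h_e$.
We first prove a partial converse, by an argument in the spirit of Gotzmann persistence.

\begin{lemma}\label{persistence}
Let $e\ge1$. If $\rho_{e-1}=h_e$ and $I$ has the Rees property in degree $e$, then $\delta\le e$.
\end{lemma}

\begin{proof}
Put $B=R/I_{\le e}$ and $b=h_e$.
Lemma~\ref{sperner}~(1), applied to $B$, gives
\begin{equation}\label{down}
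\dim B_{j+1}=\rho(B_j,B_{j+1})\le\dim B_j\qquad(j\ge e-1).
\end{equation}
Since $\eps(B_e,B_{e+1})=0$, we get $\dim B_{e+1}=b$.
Suppose that $j\ge e$ and $\dim B_j=\dim B_{j+1}=b$. The complex
\[
\textstyle\bigwedge^3V\otimes B_{j-1}\to\bigwedge^2V\otimes B_j\to V\otimes B_{j+1}\to B_{j+2}\to0
\]
is exact at $B_{j+2}$, and also at $V\otimes B_{j+1}$
because $I_{\le e}$ has no minimal generator of degree $j+2$.
By \eqref{down} and Proposition~\ref{koszul}, the first map has rank at least $\binom{n-1}{2}b$.
So the second has rank at most $\binom n2b-\binom{n-1}{2}b=(n-1)b$.
Thus $\dim B_{j+2}\ge b$, and equality holds by \eqref{down}.

It follows that $\eps(B_j,B_{j+1})=0$ for all $j\ge e$.
Hence $B$ has no socle in these degrees, and so $H=H^0_\Gm(B)$ vanishes in these degrees.
In particular $VH_{e-1}=0$, whence $\dim H_{e-1}\le\eps_{e-1}=h_{e-1}-h_e$.
For general $x$ the kernel of $\times x:A_{e-1}\to A_e$ lies in $H_{e-1}$.
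So this map is surjective.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{general}
Let $I$ be any $\Gm$-primary ideal of $R$ and let $e\ge1$.
Any two of the following conditions imply the third.
\begin{enumerate}
\item[(a)] $\rho_{e-1}=h_e$.
\item[(b)] $\mu(J)\le\mu(I)$ for all ideals $J$ with $I\subset J\subset I+\Gm^e$.
\item[(c)] $\beta_{i,i+j}=\binom{n-1}{i}\beta_{0,j}$ for all $j>e$ and $i\ge0$.
\end{enumerate}
When they hold, $\delta\le e$, and $(\Gm I:x)_j=I_j$ for general $x$ and all $j\ge e$.
Moreover, under {\rm(b)}, condition {\rm(c)} is equivalent to
\begin{enumerate}
\item[(c$'$)] $\beta_{n-2,n-2+j}=(n-1)\beta_{n-1,n-1+j}$ for all $j>e$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{rees}, (b) is the Rees property in all degrees $\ge e$.
By Lemma~\ref{sperner}, (a) gives
\begin{equation}\label{tail}
\rho_j=h_{j+1},\qquad\eps_j=h_j-h_{j+1}\qquad(j\ge e-1).
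\end{equation}
Clearly (c) implies (c$'$), which says that $\beta_{n-2,n-2+j}=(n-1)s_{j-1}$ for $j>e$.
We shall compare it with the following case of \eqref{betti}:
\begin{equation}\label{column}
\beta_{n-2,n-2+j}=nh_{j-1}-r_{n-2,j-1}-(h_{j-2}-s_{j-2}).
\end{equation}

\emph{Step 1: {\rm(a)} and {\rm(b)} imply {\rm(c)}.}
Let $j>e$. Then $\rho_{j-2}=h_{j-1}$ by \eqref{tail},
and $\eps_{j-1}=s_{j-1}$ by Lemma~\ref{socle}.
So the two bounds of Proposition~\ref{bounds} coincide,
and $\beta_{i,i+j}=\binom{n-1}{i}s_{j-1}$ for all $i\ge0$.
This gives (c).

\emph{Step 2: {\rm(b)} and {\rm(c$'$)} imply {\rm(a)}.}
We prove $\rho_{j-1}=h_j$ for $j\ge e$ by descending induction.
It is trivial for large $j$. Suppose that it holds for some $j>e$.
We claim that
\[
r_{n-2,j-1}=(n-1)h_j.
\]
For $n=2$ this just says that $VA_{j-1}=A_j$.
For $n\ge3$, Step~1 with $j$ in place of $e$ shows that the bound of
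Proposition~\ref{bounds}~(1) is attained for the indices $(n-3,j+1)$,
and the claim follows from the statement about equality there.
By Lemma~\ref{socle} we have $s_{j-1}=\eps_{j-1}=h_{j-1}-h_j$ and $h_{j-2}-s_{j-2}=\rho_{j-2}$.
Hence \eqref{column} becomes
\[
\beta_{n-2,n-2+j}=(n-1)s_{j-1}+h_{j-1}-\rho_{j-2},
\]
and (c$'$) yields $\rho_{j-2}=h_{j-1}$.
Steps~1 and~2 also prove the last sentence of the theorem.

\emph{Step 3: {\rm(a)} and {\rm(c)} imply {\rm(b)}.}
We first prove $s_{j-1}=h_{j-1}-h_j$ for $j\ge e$, again by descending induction.
Suppose that it holds for some $j>e$.
We have $r_{n-2,j-1}\ge(n-1)h_j$ by \eqref{tail} and Proposition~\ref{koszul}.
So (c$'$) and \eqref{column} give
\[
(n-1)s_{j-1}\le(n-1)s_{j-1}+h_{j-1}-h_{j-2}+s_{j-2}.
\]
Thus $s_{j-2}\ge h_{j-2}-h_{j-1}=\eps_{j-2}\ge s_{j-2}$, which completes the induction.

Now let $j\ge e$. By (c) we have $\beta_{0,j+1}=\beta_{n-1,n+j}=s_j$,
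so $\dim\tA_{j+1}=h_{j+1}+s_j=h_j$.
Lemma~\ref{sperner}~(1), applied to $R/I_{\le j}$ with $p=e-1$, gives
$\rho(A_j,\tA_{j+1})=\dim\tA_{j+1}$.
Hence $\eps(A_j,\tA_{j+1})=0$, and (b) holds.

Finally assume all three conditions. Then $\delta\le e$ by Lemma~\ref{persistence}.
For $j\ge e$ and general $x$ we therefore have $\Gm^j\subset I+xR$,
and so $\Gm^{j+1}\subset\Gm I+xR$.
Thus $\times x:A_j\to\tA_{j+1}$ is a surjection between spaces of the same dimension.
Its injectivity means that $(\Gm I:x)_j=I_j$.
\end{proof}

In particular the theorem remains true with $\delta\le e$ in place of (a),
which is the form given in the introduction.

\begin{theorem}\label{main}
Let $I$ be an $\Gm$-primary ideal of $R$ with the Rees property,
and let $d=\min\{j\mid\beta_{n-1,n-1+j}>0\}$.
The following are equivalent.
\begin{enumerate}
\item[(i)] $R/I$ has the Sperner property.
\item[(ii)] $\beta_{n-2,n-2+j}=(n-1)\beta_{n-1,n-1+j}$ for all $j>d$.
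\item[(iii)] $\beta_{i,i+j}=\binom{n-1}{i}\beta_{0,j}$ for all $j>d$ and $i\ge0$.
\item[(iv)] $\Gm^d\subset I+xR$ for a general linear form $x$.
\end{enumerate}
Moreover, $R/I$ has the WLP if and only if these conditions hold and
$\times x:A_{d-2}\to A_{d-1}$ is injective for general $x$.
If $I$ is $\Gm$-full, they are equivalent to the WLP.
\end{theorem}

\begin{proof}
By Lemma~\ref{socle}, $\eps_j=s_j$ for all $j$.
So $\rho_j=h_j$ for $j<d-1$, while $\rho_{d-1}<h_{d-1}$.
By Lemma~\ref{sperner}, (i) is therefore equivalent to $\rho_{d-1}=h_d$.
The equivalence of (i)--(iv) now follows from Theorem~\ref{general} with $e=d$.

The WLP implies (i), and it implies the stated injectivity because
$h_{d-2}=\rho_{d-2}\le h_{d-1}$.
Conversely, suppose that the ideal $0:_Ax$ vanishes in degree $d-2$.
Then it vanishes in all lower degrees, since $A$ has no socle there.
Together with (iv) this gives the WLP.
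If $\Gm I:x=I$, then $\Gm(I:x)\subset\Gm I:x=I$.
So $0:_Ax=\Soc(A)$, which does vanish in degree $d-2$.
\end{proof}

Theorem~\ref{general} also tells us exactly which algebras with the Sperner property or the WLP
have Betti numbers of this shape beyond the peak of the Hilbert function.

\begin{corollary}\label{converse}
Let $I$ be any $\Gm$-primary ideal, and let $e$ be the least integer with $h_e<h_{e-1}$.
Let {\rm(c)} be as in Theorem~\ref{general}.
\begin{enumerate}
\item[(1)] If $R/I$ has the Sperner property, then {\rm(c)} holds if and only if
$I$ has the Rees property in every degree $j\ne e-1$. In that case $e=d$.
\item[(2)] If $R/I$ has the WLP, then {\rm(c)} holds if and only if
$(\Gm I:x)_j=I_j$ for general $x$ and every $j\ne e-1$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases Lemma~\ref{sperner} gives $\rho_{e-1}=h_e$, and $s_j=\eps_j=0$ for $j<e-1$.
In case (2) a general $x$ is moreover injective on $A_j$ for $j<e-1$.
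So the conditions in degrees $j<e-1$ are automatic,
and Theorem~\ref{general} deals with the degrees $j\ge e$.
If (c) holds, then $s_{e-1}=\eps_{e-1}>0$ by Lemma~\ref{socle}, so $e=d$.
\end{proof}

Next we bring in the hyperplane section.
Note that the Rees property implies $\Gm I:\Gm=I$,
as one sees from the one-dimensional subspaces of $A_j$.
The proof below uses differentiation with respect to the coefficients of a generic linear form,
a device familiar from the Socle Lemma of Huneke and Ulrich \cite{HU}.

\begin{proposition}\label{charzero}
Let $K$ have characteristic zero.
If $I$ has the Rees property and $\Gm\oI:\Gm=\oI$ in $R/xR$ for general $x$,
then $I$ is $\Gm$-full.
\end{proposition}

\begin{proof}
Fix $j$. Let $L=K(t_1,\ldots,t_n)$ and $X=\sum t_ix_i$.
The derivations $D_i=\partial/\partial t_i$ act on $L\otimes R/I_{\le j}$,
and $D_i(Xw)=x_iw+XD_iw$.
Let $Z$ be the kernel of $\times X:L\otimes A_j\to L\otimes\tA_{j+1}$.
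It suffices to prove that $Z=0$.

Let $z\in Z$ have polynomial coordinates. Then $x_iz=-XD_iz$ for all $i$.
Specialize $t$ to a general point $a\in K^n$, and let $x=X(a)$.
We get $Vz(a)\subset xA_j$ in $\tA_{j+1}$, so $z(a)\in xA_{j-1}$ by the assumption on $\oI$.
The rank of a polynomial matrix over $L$ is its rank at a general point. Hence
\begin{equation}\label{divisible}
Z\subset X(L\otimes A_{j-1}).
\end{equation}

Let $Z_k$ be the $L$-span of all derivatives of order at most $k$ of elements of $Z$.
We claim that
\begin{equation}\label{osc}
(k+1)x_iw+XD_iw\in XZ_k\qquad(w\in Z_k,\ 1\le i\le n).
\end{equation}
For $k=0$ the left side is zero.
Assume \eqref{osc} for $k$, and write $\equiv$ for congruence modulo $XZ_{k+1}$.
By \eqref{osc}, $x_iZ_k\subset XZ_{k+1}$.
So for $w\in Z_k$, applying $D_l$ to \eqref{osc} gives
\begin{equation}\label{diff}
(k+1)x_iD_lw+x_lD_iw+XD_iD_lw\equiv0.
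\end{equation}
We assert that $x_iD_lw\equiv x_lD_iw$.
If $k\ge1$, interchange $i$ and $l$ in \eqref{diff}, subtract, and divide by $k$.
If $k=0$, write $w=Xv$ by \eqref{divisible}.
Then $X(D_lw+x_lv)=0$, that is, $D_lw+x_lv\in Z_0$.
Hence $x_iD_lw\equiv-x_ix_lv$, which is symmetric in $i$ and $l$.
Now \eqref{diff} reads $(k+2)x_iD_lw+XD_iD_lw\equiv0$.
The class of $(k+2)x_iu+XD_iu$ is $L$-linear in $u\in Z_{k+1}$.
It vanishes on $Z_k$ and on every $D_lZ_k$, and these span $Z_{k+1}$.
This proves \eqref{osc} for $k+1$.

The space $Z_\infty=\bigcup_kZ_k$ is stable under all $D_i$.
Take its reduced echelon basis with respect to a basis of $A_j$.
The derivatives of these basis vectors lie in $Z_\infty$ and vanish at all pivots,
so they are zero.
Thus $Z_\infty=L\otimes U$ for a subspace $U\subset A_j$.
By \eqref{osc} we have $L\otimes VU\subset XZ_\infty$.
Hence $\dim VU\le\dim U-\dim_LZ$, and the Rees property forces $Z=0$.
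\end{proof}

The next theorem extends \cite[Theorem~11]{HW1}.

\begin{theorem}\label{second}
Let $I$ be an $\Gm$-primary ideal with the Rees property,
and suppose that $\oI$ has the Rees property for general $x$.
The following are equivalent.
\begin{enumerate}
\item[(i)] $R/I$ has the Sperner property.
\item[(ii)] $\beta_{n-1,n-1+j}=\beta_{0,j}$ for all $j>d$.
\item[(iii)] $\beta_{i,i+j}=\binom{n-1}{i}\beta_{0,j}$ for all $j>d$ and $i\ge0$.
\end{enumerate}
In characteristic zero they are also equivalent to the WLP,
and the assumption on $\oI$ can be weakened to $\Gm\oI:\Gm=\oI$.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} and Proposition~\ref{charzero},
we only have to show that (ii) implies $\delta\le d$.
Assume (ii), and suppose that $j=\delta-1\ge d$.
Then $\rho_j=h_{j+1}$, so $\beta_{0,j+1}=s_j=\eps_j=h_j-h_{j+1}$.
Hence $\dim\tA_{j+1}=h_j$.
We shall prove that $W=xA_{j-1}$ equals $A_j$ for general $x$, contradicting $j<\delta$.
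We work in the pair $(A_j,\tA_{j+1})$, where $VW=xA_j$.

Suppose first that $K$ has characteristic zero and $\Gm\oI:\Gm=\oI$.
By Proposition~\ref{charzero}, $\times x:A_j\to\tA_{j+1}$ is injective, hence surjective.
So $(R/xR)_j\subset\Gm\oI:\Gm=\oI$, which means that $W=A_j$.

Now let the characteristic be arbitrary, and let $\oI$ have the Rees property.
Since $\eps(A_j,\tA_{j+1})=0$, a subspace $U$ is extremal exactly when $\dim VU=\dim U$.
Fix a maximal chain $0=U_0\subsetneq\cdots\subsetneq U_k=A_j$ of extremal subspaces.
As $VU_{t-1}\ne VU_t$, a general $x$ satisfies $xU_t\not\subset VU_{t-1}$ for all $t$.
The Rees property of $\oI$ gives $\dim A_j/W\le\dim\tA_{j+1}/VW$.
So $\eps(W)\ge0$, and $W$ is extremal.
Suppose that $U_{t-1}\subset W$.
By Lemma~\ref{lattice}, $W\cap U_t$ is extremal and
\[
V(W\cap U_t)=VW\cap VU_t\supset xU_t.
\]
Hence $W\cap U_t\ne U_{t-1}$, and the maximality of the chain gives $U_t\subset W$.
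By induction $W=A_j$.
\end{proof}

We close the section with two examples.
The first shows that graded Betti numbers do not determine the WLP
among ideals with the Rees property.
As in \cite{MMMNW}, the ideals are obtained by adding a power of $\Gm$.

\begin{example}\label{counter}
Let $W\subset R_q$ be a subspace such that $V\otimes W\to R_{q+1}$ is injective,
and put $I_W=(W)+\Gm^{q+1}$.
Then $\beta_{i,i+j}=0$ unless $j=q+1$ or $(i,j)=(0,q)$.
So $d=q+1$, and the Betti numbers are determined by the Hilbert function,
hence by $n$, $q$ and $\dim W$.
The ideal $I_W$ has the Rees property in every degree $j\ne q$,
since $\tA_{j+1}=R_{j+1}$ for $j<q$.

Let $n=3$ and $2(w-1)\le q$, and let $W'$ be spanned by the monomials
$x_1^{q-2k}x_2^{2k}$ with $0\le k<w$.
These have no linear relations, and $x_3$ is a nonzerodivisor on $R/(W')$.
Hence $I_{W'}$ is $\Gm$-full and $R/I_{W'}$ has the WLP.
For suitable $q$ and $w$ we now give $W$ of dimension $w$
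such that $I_W$ has the Rees property and $R/I_W$ fails the WLP.

(1) In characteristic $p>0$, let $q\ge5$ be a power of $p$,
and let $W$ be spanned by $x_1^q,\ldots,x_n^q$. We allow $n=3$ or $n=4$.
The pair $(A_q,\tA_{q+1})$ is $(C_q,C_{q+1})$ for the monomial complete intersection $C=R/(W)$, and
\[
\dim C_{q+1}-\dim C_q=\binom{q+n-1}{n-2}-n(n-1)>0.
\]
By \cite[Proposition~7]{HWW}, a monomial complete intersection over any field satisfies
$\dim VU\ge\dim U$ for all $U\subset C_j$ whenever $\dim C_j\le\dim C_{j+1}$.
So $I_W$ has the Rees property.
The WLP fails, because $h_{q-1}<h_q$ and $x\cdot x^{q-1}\in W$ for every $x\in V$.

For $n=4$ the section $\overline{I_W}$ is the same ideal in three variables,
so it has the Rees property too.
Thus the WLP statement of Theorem~\ref{second} is false in every positive characteristic.

(2) In characteristic zero let $n=3$, $q=28$ and $P=(x_1^3,x_2^3)^9$.
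This ideal has ten generators of degree $27$, with no relations below degree $30$.
Identifying the vector space $P_{27}$ with $R_3$, we get
$P_{27+k}=R_k\otimes R_3$ for $k=0,1,2$.
Let $W\subset P_{28}$ be the image of the injection
\[
R_4\to V\otimes R_3,\qquad f\mapsto\textstyle\sum_ix_i\otimes\partial f/\partial x_i,
\]
a Pieri map of the kind used in \cite{EFW}. Thus $\dim W=15$.
The map $V\otimes W\to P_{29}$ is the polarization operator
$R_1\otimes R_4\to R_2\otimes R_3$.
It is injective, being the raising operator on the weight space of weight $-3$
for the usual $\mathfrak{sl}_2$-action on $\bigoplus_aR_a\otimes R_{5-a}$.
So $E=P_{28}/W$ and $F=P_{29}/VW$ both have dimension $15$.

The tensor product descriptions make the pair $(E,F)$ equivariant for $\mathrm{GL}(V)$.
By Pieri's rule $E$ is the irreducible representation with partition $(3,1)$.
Hence $E^+$ is $0$ or $E$, and in either case $\eps(E,F)=0$.
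Since $x_3$ is a nonzerodivisor on $R/P$, every $U\subset A_{28}$ satisfies
\[
\dim VU\ge\dim V(U\cap E)+\dim U/(U\cap E)\ge\dim U
\]
in $\tA_{29}$. So $I_W$ has the Rees property.
On the other hand $x\otimes x^3\in W$ for every $x\in V$.
Thus no linear form is injective on $A_{27}$, although $h_{27}=406<420=h_{28}$.
\end{example}

The second example shows that in Theorem~\ref{main}
the Rees property cannot be weakened to the condition $\Gm I:\Gm=I$.

\begin{example}
Let $I=(x^4,x^3y,x^2y^3,y^4)\subset K[x,y]$.
The socle of $R/I$ is spanned by $x^3$, $x^2y^2$ and $xy^3$.
Each of these becomes a minimal generator of $I$ after multiplication by a suitable variable,
so $\Gm I:\Gm=I$.
Multiplication by $y$ has maximal rank in every degree.
However $d=4$, $\beta_{0,5}=1$ and $\beta_{1,6}=2$.
\end{example}

\section{The complete Rees property and componentwise linearity}

In this section $I$ need not be $\Gm$-primary.
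Recall that $I$ is \emph{componentwise linear} if, for every $j$,
the ideal generated by $I_j$ is zero or has a linear resolution.

\begin{definition}
For $n>0$ we say that $I$ has the \emph{complete Rees property} if
$I$ has the Rees property and $\oI$ has the complete Rees property for general $x$.
For $n=0$ the zero ideal has it by convention.
The same recursion with $\Gm$-fullness in place of the Rees property
defines the \emph{completely $\Gm$-full} ideals of \cite{W2}.
\end{definition}

Unlike Proposition~\ref{charzero}, the following holds in every characteristic.

\begin{proposition}\label{lift}
If $I$ has the Rees property and $\oI$ is componentwise linear for general $x$,
then $I$ is $\Gm$-full.
\end{proposition}

\begin{proof}
For $j\ge0$ put $B=R/I_{\le j}$ and $H=H^0_\Gm(B)$.
Only finitely many rings $B$ occur,
so a general $x$ is a nonzerodivisor on $B/H$ for all $j$ at once.
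Hence $H/xH$ embeds in $H^0_\Gm(B/xB)$.
In degrees $\ge j$, the ring $B/xB$ agrees with the quotient of $R/xR$
by the ideal generated by $\oI_j$.
This ideal is zero or has regularity $j$.
Therefore $H^0_\Gm(B/xB)_{j+1}=0$, and $xH_j=H_{j+1}$.
The Rees property in degree $j$ gives $\dim H_j\le\dim VH_j\le\dim H_{j+1}$.
So $x$ is injective on $H_j$, and hence on $B_j$.
This means that $(\Gm I:x)_j=I_j$.
\end{proof}

\begin{theorem}\label{cwl}
An ideal of $R$ is componentwise linear if and only if it has the complete Rees property.
\end{theorem}

\begin{proof}
We use \cite[Theorem~1.1]{HW2}: over an infinite field,
an ideal is componentwise linear if and only if it is completely $\Gm$-full.
Since $\Gm$-full ideals have the Rees property by Proposition~\ref{rees},
this gives the `only if' part.

For the converse we use induction on $n$, the case $n=0$ being trivial.
Let $I$ have the complete Rees property.
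By induction $\oI$ is componentwise linear for general $x$, hence completely $\Gm$-full.
By Proposition~\ref{lift}, $I$ is $\Gm$-full.
So $I$ is completely $\Gm$-full, and therefore componentwise linear.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CHH}
A. Conca, J. Herzog and T. Hibi,
\emph{Rigid resolutions and big Betti numbers},
Comment. Math. Helv. \textbf{79} (2004), 826--839.

\bibitem{EFW}
D. Eisenbud, G. Fl{\o}ystad and J. Weyman,
\emph{The existence of equivariant pure free resolutions},
Ann. Inst. Fourier \textbf{61} (2011), 905--926.

\bibitem{FR}
M. Fortin and C. Reutenauer,
\emph{Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank},
S\'em. Lothar. Combin. \textbf{52} (2004), Art. B52f.

\bibitem{HMNW}
T. Harima, J. Migliore, U. Nagel and J. Watanabe,
\emph{The weak and strong Lefschetz properties for Artinian $K$-algebras},
J. Algebra \textbf{262} (2003), 99--126.

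\bibitem{HWW}
T. Harima, A. Wachi and J. Watanabe,
\emph{The EGH conjecture and the Sperner property of complete intersections},
Proc. Amer. Math. Soc. \textbf{145} (2017), 1497--1503; arXiv:1601.06928.

\bibitem{HW1}
T. Harima and J. Watanabe,
\emph{The weak Lefschetz property for $\mathfrak m$-full ideals and componentwise linear ideals},
Illinois J. Math. \textbf{56} (2012), 957--966; arXiv:1206.6579.

\bibitem{HW2}
T. Harima and J. Watanabe,
\emph{Completely $\mathfrak m$-full ideals and componentwise linear ideals},
Math. Proc. Cambridge Philos. Soc. \textbf{158} (2015), 239--248; arXiv:1409.0595.

\bibitem{HU}
C. Huneke and B. Ulrich,
\emph{General hyperplane sections of algebraic varieties},
J. Algebraic Geom. \textbf{2} (1993), 487--505.

\bibitem{Hu}
A. Huszar,
\emph{Non-commutative rank and semi-stability of quiver representations},
arXiv:2111.00039.

\bibitem{IW}
H. Ikeda and J. Watanabe,
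\emph{The Dilworth lattice of Artinian rings},
J. Commut. Algebra \textbf{1} (2009), 315--326.

\bibitem{LO}
J. M. Landsberg and G. Ottaviani,
\emph{New lower bounds for the border rank of matrix multiplication},
Theory Comput. \textbf{11} (2015), 285--298.

\bibitem{MMMNW}
J. Migliore, R. M. Mir\'o-Roig, S. Murai, U. Nagel and J. Watanabe,
\emph{On ideals with the Rees property},
Arch. Math. \textbf{101} (2013), 445--454; arXiv:1305.2551.

\bibitem{W1}
J. Watanabe,
\emph{$\mathfrak m$-full ideals},
Nagoya Math. J. \textbf{106} (1987), 101--111.

\bibitem{W2}
J. Watanabe,
\emph{The syzygies of $\mathfrak m$-full ideals},
Math. Proc. Cambridge Philos. Soc. \textbf{109} (1991), 7--13.

\bibitem{Wiebe}
A. Wiebe,
\emph{The Lefschetz property for componentwise linear ideals and Gotzmann ideals},
Comm. Algebra \textbf{32} (2004), 4601--4611.

\end{thebibliography}

\end{document}
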